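\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Equality and stability in Young's inequality for the $s$-numbers of $\tau$-measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that two $\tau$-compact operators $a,b$ give equality in Young's inequality of $s$-numbers if and only if $|a|^p=|b|^q$, with no integrability hypothesis. In fact, the integral of the gap between the two sides is comparable to $\|\,|a|^{p/2}-|b|^{q/2}\|_2^2$, and we find the best constants. We also describe what equality on an arbitrary set of indices implies, and we characterize equality for all $\tau$-measurable operators. These results rest on a power mean refinement of Young's inequality, which we prove for the optimal range of exponents and which contains the weighted Bhatia--Kittaneh--Drury inequality.
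\end{abstract}

\section{Introduction}

Fix $p,q>1$ with $1/p+1/q=1$. For numbers $\xi,\eta\ge0$, the gap in Young's inequality
$$
\xi\eta\le \tfrac1p\,\xi^p+\tfrac1q\,\eta^q
$$
vanishes exactly when $\xi^p=\eta^q$, and it is comparable to $(\xi^{p/2}-\eta^{q/2})^2$. Our purpose is to establish both facts for operators affiliated with a semi-finite von Neumann algebra $(\A,\tau)$. There the inequality reads
\begin{equation}\label{young}
\mu_s(ab^*)\le\mu_s(D),\quad s>0,\qquad\text{where } D=\tfrac1p|a|^p+\tfrac1q|b|^q .
\end{equation}
It is due to Ando \cite{ando} for matrices, to Erlijman, Farenick and Zeng \cite{efz} for compact operators, and to Farenick and Manjegani \cite{fm} for $a,b\in\A$. The unbounded case is in \cite{lar}.

Equality was studied under finite trace assumptions in \cite{af,fm}, and was settled for compact Hilbert space operators by Larotonda \cite{larc}. In \cite{lar}, he conjectured that for $\tau$-compact $a,b$, equality in \eqref{young} for all $s$ implies $|a|^p=|b|^q$. He proved this provided that $\mu_s(ab^*)^2$ is integrable near $s=0$; integrability of $\mu_s(ab^*)$ is enough if $p=2$ or if the ranges are nested. His argument is based on majorization, which needs some condition of this kind.

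We prove the conjecture in full, and in a quantitative form: for all $\tau$-compact $a,b$,
\begin{equation}\label{stab}
\frac{\big\|\,|a|^{p/2}-|b|^{q/2}\big\|_2^2}{\max\{4,p,q\}}
\le\int_0^\infty\big(\mu_s(D)-\mu_s(ab^*)\big)\,ds
\le\frac{\big\|\,|a|^{p/2}-|b|^{q/2}\big\|_2^2}{\min\{p,q\}} .
\end{equation}
Both constants are optimal for every $p$, and neither of the two functions under the integral is assumed to be integrable, even locally. For scalar and matrix remainders of this shape see Kittaneh and Manasrah \cite{km1,km2}; a related remainder for the tracial H\"older inequality is due to Carlen \cite{carlen}.

We then drop the other two hypotheses of the conjecture, namely compactness and equality at every $s$. Equality on a set of indices of measure $\ell$, on which $\mu_s(D)$ exceeds its limit at infinity, forces $|a|^p=|b|^q$ on a common reducing projection of trace at least $\ell$. For compact Hilbert space operators, a single equality between nonzero singular values therefore produces a common eigenvector.

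Majorization is replaced here by the pointwise inequality
\begin{equation}\label{power}
\mu_s(ab^*)^t\le\mu_s\big(\tfrac1p|a|^{pt}+\tfrac1q|b|^{qt}\big),\qquad t\ge \frac{2}{pq}.
\end{equation}
The case $t=1$ is \eqref{young}. For matrices, the case $p=q=2$, $t=1/2$ is Drury's solution \cite{drury} of a question of Bhatia and Kittaneh \cite{bk}, and the case $t=1/2$ with general $p$ is the weighted version proposed by Lin \cite{lin}. Comparisons of this type for general exponents are studied by Hiai \cite{hiai}. We are not aware of an earlier proof of \eqref{power} in the full range, or of its case $t=1/2$ for all $p$, even for matrices. Our proof uses neither \eqref{young} nor Drury's theorem.

Section 2 collects the facts on $s$-numbers that we need and compares the $s$-numbers of two ordered operators. Section 3 proves \eqref{power} and shows that its range is optimal. Section 4 contains the main results: the conjecture (Theorem \ref{conj}), the estimate \eqref{stab} (Theorem \ref{sharp}), equality on a set (Theorem \ref{local}) and the non-compact case (Theorem \ref{general}). It ends with the consequences for symmetric norms.

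\section{Singular numbers and spectral projections}

Let $\A$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$, and let $\At$ be the $*$-algebra of $\tau$-measurable operators. All sums and products are taken in $\At$. We write $\|z\|_r=\tau(|z|^r)^{1/r}\in[0,\infty]$, and $|S|$ for the Lebesgue measure of $S\subset\mathbb R$. For self-adjoint $z\in\At$, $\supp z$ is its support projection and
$$
d_z(\lambda)=\tau\big(\chi_{(\lambda,\infty)}(z)\big).
$$
The $s$-numbers of $z\in\At$ are determined by
\begin{equation}\label{dist}
\mu_s(z)>\lambda\iff s<d_{|z|}(\lambda)\qquad(s>0,\ \lambda\ge0).
\end{equation}
Put $\mu_\infty(z)=\lim_{s\to\infty}\mu_s(z)$, so that $d_{|z|}(\lambda)<\infty$ for $\lambda>\mu_\infty(z)$. The operator $z$ is \emph{$\tau$-compact} if $\mu_\infty(z)=0$. We call $z$ \emph{elementary} if it is bounded and $\tau(\supp|z|)<\infty$.

The following properties are in \cite[Lemmas 2.5, 2.6, 3.4 and Proposition 2.7]{fk}, and will be used freely.

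\begin{lem}\label{basic}
Let $z,w\in\At$, $c,c'\in\A$ and $s,t>0$.
\begin{enumerate}
\item $\mu_s(z)=\mu_s(z^*)$ and $\mu_s(czc')\le\|c\|\|c'\|\mu_s(z)$.
\item If $0\le z\le w$, then $\mu_s(z)\le\mu_s(w)$, and $\mu_s(z^r)=\mu_s(z)^r$ for $r>0$.
\item $\mu_{s+t}(z+w)\le\mu_s(z)+\mu_t(w)$ and $\mu_s(z+c)\le\mu_s(z)+\|c\|$. Also $\mu_t(w)=0$ for $t\ge\tau(\supp|w|)$.
\item $\tau(|z|)=\int_0^\infty\mu_s(z)\,ds$.
\item If $z_n\to z$ in measure, then $\mu_s(z_n)\to\mu_s(z)$ at the points of continuity of $s\mapsto\mu_s(z)$, hence almost everywhere.
\end{enumerate}
\end{lem}

We note two consequences. If $a,b\ge0$ and $f,g$ are Borel functions with $0\le f(\xi),g(\xi)\le\xi$, then $f(a)=ca$ and $g(b)=bc'$ with contractions $c,c'$, so
\begin{equation}\label{mono}
\mu_s\big(f(a)g(b)\big)\le\mu_s(ab).
\end{equation}
If $z\ge0$ is elementary and $w\ge0$ satisfies $\tau(\supp w)\le\ell<T$, then $\mu_s(z+w)\le\mu_{s-\ell}(z)$ for $s\ge T$, so
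\begin{equation}\label{tail}
\int_T^\infty\big(\mu_s(z+w)-\mu_s(z)\big)\,ds\le\int_{T-\ell}^T\mu_s(z)\,ds\le\ell\,\mu_{T-\ell}(z).
\end{equation}

We shall truncate with the $1$-Lipschitz functions $\varphi_n(\xi)=\min\{(\xi-1/n)_+,n\}$. If $z\ge0$ is $\tau$-compact, then $\varphi_n(z)$ is elementary, and $\varphi_n(z)^r\to z^r$ in measure for each $r>0$. Finally, for projections $e,f\in\A$, Kaplansky's formula gives
\begin{equation}\label{kap}
\tau(e)\le\tau(e\wedge f)+\tau(1-f).
\end{equation}

The next lemma is a form of Sylvester's law of inertia.

\begin{lem}\label{inertia}
Let $z,z',w\in\At$ with $z,z'$ self-adjoint. If $z\le w^*z'w$, then $d_z(0)\le d_{z'}(0)$.
\end{lem}
\begin{proof}
Let $k=w^*z'_+w\ge z$ and $f=\supp z_+\wedge(1-\supp k)$. Then $fz_+f=fzf\le fkf=0$. Since $f\le\supp z_+$, this forces $f=0$, and $d_z(0)\le\tau(\supp k)$ by \eqref{kap}. Now $\supp k$ is the right support of $(z'_+)^{1/2}w$. It is equivalent to the left support of that operator, which lies under $\supp z'_+$.
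\end{proof}

\subsection{Ordered pairs}

In this subsection $0\le X\le Y$ belong to $\At$, and $V=Y-X$.

\begin{lem}\label{integ}
If $Y$ is $\tau$-compact, then $\displaystyle\tau(V)\le\int_0^\infty\big(\mu_s(Y)-\mu_s(X)\big)\,ds$.
\end{lem}
\begin{proof}
Both $X$ and $V$ are $\tau$-compact. Fix $k$ and put $V_k=\varphi_k(V)$, $\ell=\tau(\supp V_k)$ and $X_n=\varphi_n(X)$. As $X_n$ and $V_k$ are elementary, \eqref{tail} gives, for $T>\ell$,
\begin{align*}
\tau(V_k)&=\int_0^\infty\big(\mu_s(X_n+V_k)-\mu_s(X_n)\big)\,ds\\
&\le\int_0^T\big(\mu_s(X_n+V_k)-\mu_s(X_n)\big)\,ds+\ell\,\mu_{T-\ell}(X).
\end{align*}
The integrand takes values in $[0,k]$. As $n\to\infty$ it converges almost everywhere to $\mu_s(X+V_k)-\mu_s(X)$, which is at most $\mu_s(Y)-\mu_s(X)$. Let $n\to\infty$, then $T\to\infty$, then $k\to\infty$.
\end{proof}

To localize, we attach to each interval $I=(\lambda,\lambda+\delta]$ with $\lambda>0$ the projection
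$$
P_I=\chi_{(\lambda,\infty)}(X)\wedge\chi_{[0,\lambda+\delta]}(Y).
$$

\begin{lem}\label{window}
If $d_Y(\lambda+\delta)<\infty$, then
$$
P_I\big(|X-\lambda|+V\big)P_I\le\delta P_I
\qquad\text{and}\qquad
d_X(\lambda)-d_Y(\lambda+\delta)\le\tau(P_I)\le\tau(\chi_I(X)).
$$
\end{lem}
\begin{proof}
We have $|X-\lambda|P_I=(X-\lambda)P_I$, so the first operator is $P_I(Y-\lambda)P_I\le\delta P_I$. The lower bound for $\tau(P_I)$ is \eqref{kap}. Let $f=P_I\wedge\chi_{(\lambda+\delta,\infty)}(X)$. Then
$$
f(X-\lambda-\delta)_+f=f(X-\lambda-\delta)f\le f(Y-\lambda-\delta)f\le0,
$$
so $f=0$. The upper bound now follows from \eqref{kap} in the algebra reduced by $\chi_{(\lambda,\infty)}(X)$.
\end{proof}

\begin{prop}\label{contact}
Let $e\in\A$ be the largest projection that commutes with $X$ and satisfies $Ve=0$. For every Borel set $\Omega\subset(\mu_\infty(Y),\infty)$,
$$
\big|\{s>0:\ \mu_s(X)=\mu_s(Y)\in\Omega\}\big|\le\tau\big(e\,\chi_\Omega(Y)\big).
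$$
\end{prop}
\begin{proof}
Denote the left side by $\sigma(\Omega)$. Both sides are measures in $\Omega$, and they are finite on $(\lambda_0,\infty)$ for each $\lambda_0>\mu_\infty(Y)$. By regularity it suffices to treat $\Omega=(\lambda_0,\lambda_1]$. Put $f=\chi_{(\lambda_0,\infty)}(X)$ and $N=\tau(f)<\infty$, and split $\Omega$ into intervals $I=(\lambda,\lambda+\delta]$ of equal length $\delta$.

By \eqref{dist}, every $s$ counted in $\sigma(I)$ satisfies $d_Y(\lambda+\delta)\le s<d_X(\lambda)$. Hence Lemma \ref{window} gives
$$
\sigma(I)\le\tau(P_I),\qquad \sum_I\tau(P_I)\le N .
$$
The projection $e$ commutes with $X$, $Y$ and $P_I$. Since $Xe=Ye$, we have $eP_I\le e\chi_I(Y)$. Therefore
$$
\sigma(\Omega)\le\tau\big(e\chi_\Omega(Y)\big)+\sum_I\|(1-e)P_I\|_2^2,
$$
and it remains to show that the last sum tends to $0$ with $\delta$.

Let $U_t=\exp(itX)$ and $W=V(1+V)^{-1}$, and define the weak integral
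$$
G=\int_{\mathbb R}\exp(-|t|)\,U_t^*WU_t\,dt\in\A .
$$
A vector $\zeta$ lies in $\ker G$ if and only if $WU_t\zeta=0$ for all $t$. So $\ker G$ is the largest subspace of $\ker V$ that is invariant under all $U_t$, which is the range of $e$. Using $W\le V$, the bound $|\exp(i\xi)-1|^2\le2|\xi|$ and Lemma \ref{window}, we get
$$
\|W^{1/2}U_tP_I\|\le\|W^{1/2}P_I\|+\big\|\big(\exp(it(X-\lambda))-1\big)P_I\big\|\le\delta^{1/2}+(2|t|\delta)^{1/2}.
$$
Squaring and integrating gives $P_IGP_I\le12\,\delta P_I$.

Fix $\eps>0$ and $K\in\mathbb N$, and put $r_\eps=\chi_{(0,\eps]}(G)$ and $F_I=\chi_{(\lambda,\lambda+K\delta]}(X)$. Then
$$
(1-e)P_I=\chi_{(\eps,\infty)}(G)P_I+r_\eps F_IP_I+r_\eps(1-F_I)P_I .
$$
We estimate the three terms in turn.
\begin{itemize}
\item Since $\chi_{(\eps,\infty)}(G)\le G/\eps$, we have $\sum_I\|\chi_{(\eps,\infty)}(G)P_I\|_2^2\le12\,\delta N/\eps$.
\item Since $\sum_IF_I\le Kf$, we have $\sum_I\|r_\eps F_IP_I\|_2^2\le\sum_I\tau(r_\eps F_Ir_\eps)\le K\tau(fr_\eps f)$.
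\item Since $(1-F_I)P_I=\chi_{(\lambda+K\delta,\infty)}(X)P_I$, Lemma \ref{window} gives
$$
P_I(1-F_I)P_I\le(K\delta)^{-1}P_I|X-\lambda|P_I\le P_I/K .
$$
So $\sum_I\|r_\eps(1-F_I)P_I\|_2^2\le N/K$.
\end{itemize}
Consequently
$$
\limsup_{\delta\to0}\sum_I\|(1-e)P_I\|_2^2\le3K\tau(fr_\eps f)+3N/K .
$$
As $\eps\to0$ we have $r_\eps\downarrow0$, and $\tau(f)<\infty$, so $\tau(fr_\eps f)\to0$. Letting $K\to\infty$ afterwards finishes the proof.
\end{proof}

\subsection{Joint distributions}

The following device goes back to Connes \cite{connes}. We include a proof because our operators need not be square integrable.

\begin{lem}\label{joint}
Let $x,y\ge0$ be $\tau$-compact. There is a Borel measure $\nu$ on $[0,\infty)^2$ such that, for all continuous real functions $f,g$ with $f(0)=g(0)=0$,
$$
\|f(x)-g(y)\|_2^2=\int\big(f(\xi)-g(\eta)\big)^2\,d\nu(\xi,\eta).
$$
In particular, if $f(x),g(y)\in\LL^2(\A)$, then $\tau(f(x)g(y))=\int f(\xi)g(\eta)\,d\nu$.
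\end{lem}
\begin{proof}
Let $J_k=(2^k,2^{k+1}]$ for $k\in\mathbb Z$ and $J_{-\infty}=\{0\}$, and put $e_k=\chi_{J_k}(x)$, $f_l=\chi_{J_l}(y)$. By normality, $\|z\|_2^2=\sum_{k,l}\|e_kzf_l\|_2^2$ for every $z\in\At$. For $z=f(x)-g(y)$, the term with $k=l=-\infty$ vanishes. For any other pair of indices, $e_kf_l\in\LL^2(\A)$. Left multiplication by $xe_k$ and right multiplication by $yf_l$ are commuting bounded positive operators on $\LL^2(\A)$. If $\nu_{kl}$ is their joint spectral measure at the vector $e_kf_l$, then
$$
\|e_kzf_l\|_2^2=\int(f(\xi)-g(\eta))^2\,d\nu_{kl}.
$$
Take $\nu=\sum\nu_{kl}$. The last assertion follows by expanding the square and using the cases $f=0$ and $g=0$.
\end{proof}

\section{A refinement of Young's inequality}

\subsection{Reductions and notation}\label{notation}

If $a=w|a|$ and $b=w'|b|$ are polar decompositions, then $ab^*=w|a||b|w'^*$ and $|a||b|=w^*ab^*w'$. Hence $\mu_s(ab^*)=\mu_s(|a||b|)$, and in proofs about $s$-numbers we may assume $a,b\ge0$. From now on
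$$
\alpha=\tfrac1p,\quad\beta=\tfrac1q,\quad x=|a|^{p/2},\quad y=|b|^{q/2},\quad m=\alpha x+\beta y,\quad h=x-y .
$$
Expanding the squares gives
\begin{equation}\label{variance}
D=\alpha x^2+\beta y^2=m^2+\alpha\beta h^2 .
\end{equation}

\subsection{Power means}

\begin{teo}\label{powerteo}
Let $a,b\in\At$ and $t\ge2/(pq)$. Then, for all $s>0$,
$$
\mu_s(ab^*)^t\le\mu_s\big(\tfrac1p|a|^{pt}+\tfrac1q|b|^{qt}\big).
$$
\end{teo}
\begin{proof}
Assume $a,b\ge0$ and put
$$
u=a^{2/q},\qquad v=b^{2/p},\qquad g=\alpha u^q+\beta,
$$
so that $|ab|^2=v^{p/2}u^qv^{p/2}$. We use twice the scalar inequality
\begin{equation}\label{scal}
(r-1)\xi^r+1-r\xi^{r-1}\ge0\qquad(\xi\ge0,\ r>1).
\end{equation}
First, since $p\beta=p-1$,
$$
p\,v^{\frac{p-1}2}\big(v^{1/2}gv^{1/2}-1\big)v^{\frac{p-1}2}-\big(|ab|^2-1\big)=(p-1)v^p+1-pv^{p-1}\ge0 .
$$
Second, since $q\alpha=q-1$ and $(q-1)\beta=\alpha$,
\begin{align*}
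q\,g^{1/2}(\alpha u+\beta v-1)g^{1/2}-\big(g^{1/2}vg^{1/2}-1\big)&=\big((q-1)u-q\big)g+1\\
&=\alpha u\big((q-1)u^q+1-qu^{q-1}\big)\ge0 .
\end{align*}
The operators $v^{1/2}gv^{1/2}$ and $g^{1/2}vg^{1/2}$ have the form $w^*w$ and $ww^*$, so they have the same $s$-numbers. Two applications of Lemma \ref{inertia} now give
$$
d_{|ab|}(1)\le d_{v^{1/2}gv^{1/2}}(1)=d_{g^{1/2}vg^{1/2}}(1)\le d_{\alpha u+\beta v}(1).
$$

Let $r=tpq/2\ge1$ and $M=\alpha a^{pt}+\beta b^{qt}=\alpha u^r+\beta v^r$. From $r(\xi-1)\le\xi^r-1$ we get $r(\alpha u+\beta v-1)\le M-1$. By Lemma \ref{inertia} again, $d_{|ab|}(1)\le d_M(1)$. Replacing $(a,b)$ with $(\lambda^{-\alpha}a,\lambda^{-\beta}b)$ turns this into $d_{|ab|}(\lambda)\le d_M(\lambda^t)$ for every $\lambda>0$. By \eqref{dist}, this is the assertion.
\end{proof}

Since $pq\ge4$, the exponent $t=1/2$ is always allowed. Together with \eqref{variance} it gives Young's inequality with a remainder.

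\begin{coro}\label{remainder}
For all $a,b\in\At$ and $s>0$,
$$
\mu_s(ab^*)\le\mu_s(m^2)=\mu_s\Big(D-\tfrac1{pq}\big(|a|^{p/2}-|b|^{q/2}\big)^2\Big)\le\mu_s(D).
$$
\end{coro}

\begin{rem}\label{example}
The number $2/(pq)$ in Theorem \ref{powerteo} and the constant $1/(pq)$ in Corollary \ref{remainder} are optimal. To see this we use a small rotation of $2\times2$ matrices, as in \cite{hiai}. Let $a,b$ be rank one projections in $M_2(\mathbb C)$ whose ranges form a small angle $\theta$. Then $ab$ has singular values $\cos\theta$ and $0$, and $h^2=(\sin^2\theta)1$. For every $t>0$ we have $\alpha a^{pt}+\beta b^{qt}=D$. This matrix has trace $1$ and determinant $\alpha\beta\sin^2\theta$, so its eigenvalues are
$$
1-\alpha\beta\theta^2+O(\theta^4)\quad\text{and}\quad\alpha\beta\theta^2+O(\theta^4).
$$
As $\cos^t\theta=1-t\theta^2/2+O(\theta^4)$, the inequality \eqref{power} fails for $0<t<2\alpha\beta$. For $c>\alpha\beta$ and small $\theta$, the matrix $D-ch^2$ has a negative eigenvalue, so its eigenvalues cannot dominate the singular values of $ab$.
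\end{rem}

\section{Main results}

We keep the notation of Section \ref{notation}.

\subsection{$\tau$-compact operators}

If $a,b$ are $\tau$-compact, then so is $D$. Corollary \ref{remainder} and Lemma \ref{integ}, applied to $m^2\le D$, give
\begin{equation}\label{rough}
\int_0^\infty\big(\mu_s(D)-\mu_s(ab^*)\big)\,ds\ge\int_0^\infty\big(\mu_s(D)-\mu_s(m^2)\big)\,ds\ge\frac{\|h\|_2^2}{pq}.
\end{equation}
This already proves the conjecture of \cite{lar}.

\begin{teo}\label{conj}
Let $a,b\in\At$ be such that $ab^*$ is $\tau$-compact. Then
$$
\mu_s(ab^*)=\mu_s\big(\tfrac1p|a|^p+\tfrac1q|b|^q\big)\quad\text{for all }s>0
$$
if and only if $|a|^p=|b|^q$.
\end{teo}
\begin{proof}
If $|a|^p=|b|^q$, then $|a||b|=D$. Conversely, equality makes $D$ $\tau$-compact. Since $\alpha|a|^p\le D$ and $\beta|b|^q\le D$, so are $a$ and $b$. Now \eqref{rough} gives $h=0$.
\end{proof}

The constant in \eqref{rough} is optimal only for $p=2$. We now find the right one.

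\begin{teo}\label{sharp}
For all $\tau$-compact $a,b\in\At$, the inequalities \eqref{stab} hold in $[0,\infty]$. For each $p>1$, neither constant can be improved, even for $2\times2$ matrices.
\end{teo}
\begin{proof}
We may assume $a,b\ge0$ and, exchanging them if necessary, $\beta\le\frac12\le\alpha$. For $\tau$-compact $x,y\ge0$ put
$$
\omega_s(x,y)=\mu_s(\alpha x^2+\beta y^2)-\mu_s(x^{2\alpha}y^{2\beta})\ge0,\qquad\Delta(x,y)=\int_0^\infty\omega_s(x,y)\,ds .
$$
With $c=\min\{\frac14,\beta\}$, we must show that
\begin{equation}\label{goal}
c\,\|x-y\|_2^2\le\Delta(x,y)\le\alpha\,\|x-y\|_2^2 .
\end{equation}
Let $\nu$ be the measure that Lemma \ref{joint} attaches to $x,y$.

\medskip
\textbf{Step 1: elementary operators.} Here $\Delta(x,y)=\tau(D)-\|x^{2\alpha}y^{2\beta}\|_1$. The weighted arithmetic-geometric mean inequality gives $2\alpha\xi\eta\le\xi^{2\alpha}\eta^{2\beta}+(2\alpha-1)\eta^2$. This is equivalent to the reverse Young inequality of \cite{km2},
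$$
\alpha\xi^2+\beta\eta^2-\xi^{2\alpha}\eta^{2\beta}\le\alpha(\xi-\eta)^2 .
$$
Integrating against $\nu$ and using $\tau(x^{2\alpha}y^{2\beta})\le\|x^{2\alpha}y^{2\beta}\|_1$ proves the upper bound in \eqref{goal}.

For the lower bound, suppose first that $\beta\le\frac14$. Then $\xi^{2-4\beta}\eta^{4\beta}\le(1-4\beta)\xi^2+4\beta\xi\eta$, and so
\begin{align*}
\|x^{2\alpha}y^{2\beta}\|_1&\le\|x\|_2\,\|x^{1-2\beta}y^{2\beta}\|_2\le\tfrac12\tau(x^2)+\tfrac12\tau(x^{2-4\beta}y^{4\beta})\\
&\le(1-2\beta)\tau(x^2)+2\beta\,\tau(xy)=\tau(D)-\beta\|x-y\|_2^2 .
\end{align*}
If $\beta>\frac14$, we apply H\"older's inequality \cite[Theorem 4.2]{fk} to the factorization $x^{2\alpha}y^{2\beta}=x^{2\alpha-1/2}\,(x^{1/2}y^{1/2})\,y^{2\beta-1/2}$:
\begin{align*}
\|x^{2\alpha}y^{2\beta}\|_1&\le\tau(x^2)^{\alpha-1/4}\,\tau(xy)^{1/2}\,\tau(y^2)^{\beta-1/4}\\
&\le(\alpha-\tfrac14)\tau(x^2)+\tfrac12\tau(xy)+(\beta-\tfrac14)\tau(y^2)=\tau(D)-\tfrac14\|x-y\|_2^2 .
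\end{align*}

\textbf{Step 2: the upper bound in general.} Let $x_n=\varphi_n(x)$ and $y_n=\varphi_n(y)$. Sums and products are continuous for convergence in measure, so $\omega_s(x_n,y_n)\to\omega_s(x,y)$ for almost every $s$. By Lemma \ref{joint}, $\|x_n-y_n\|_2\le\|x-y\|_2$, and then Fatou's lemma for $\nu$ gives $\|x_n-y_n\|_2\to\|x-y\|_2$. The upper bound follows from Step 1 and Fatou's lemma in $s$.

\medskip
\textbf{Step 3: the lower bound in general.} We may assume $\Delta(x,y)<\infty$. Then \eqref{rough} shows that $\int(\xi-\eta)^2d\nu<\infty$. By Steps 1 and 2, it suffices to prove
\begin{equation}\label{usc}
\limsup_n\Delta(x_n,y_n)\le\Delta(x,y).
\end{equation}
We have to check that no mass of $\omega_s(x_n,y_n)$ escapes to $s=0$ or to $s=\infty$.

\emph{Small $s$.} Fix $R>0$ and let $\psi(\xi)=\min\{\xi,2(\xi-R)_+\}$. This function is $2$-Lipschitz, vanishes on $[0,R]$, and satisfies $\psi(\xi)^2\le\xi^2\le\psi(\xi)^2+4R^2$. By \eqref{mono},
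$$
\omega_s(x_n,y_n)\le4R^2+\omega_s\big(\psi(x_n),\psi(y_n)\big).
$$
Step 1 and Lemma \ref{joint}, with $f=g=\psi\circ\varphi_n$, give for all $n$ and all $r>0$
$$
\int_0^r\omega_s(x_n,y_n)\,ds\le4R^2r+A(R),\qquad A(R)=4\int_{\max\{\xi,\eta\}>R}(\xi-\eta)^2\,d\nu .
$$

\emph{Large $s$.} Fix $\eps>0$, and let $\rho(\xi)=\min\{\xi,\eps\}$ and $\ell=d_x(\eps)+d_y(\eps)<\infty$. Put $D_n=\alpha x_n^2+\beta y_n^2$ and $D_n'=\alpha\rho(x_n)^2+\beta\rho(y_n)^2$. Then $D_n'\le D_n\le D$ and $\tau(\supp(D_n-D_n'))\le\ell$. By \eqref{mono},
$$
\omega_s(x_n,y_n)\le\mu_s(D_n)-\mu_s(D_n')+\omega_s\big(\rho(x_n),\rho(y_n)\big).
$$
So \eqref{tail}, Step 1 and Lemma \ref{joint} give, for all $n$ and all $T>\ell$,
$$
\int_T^\infty\omega_s(x_n,y_n)\,ds\le\ell\,\mu_{T-\ell}(D)+B(\eps),\qquad B(\eps)=\int\min\{|\xi-\eta|,\eps\}^2\,d\nu .
$$

On $[r,T]$ we have $0\le\omega_s(x_n,y_n)\le\mu_r(D)$, so bounded convergence applies there. Altogether,
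$$
\limsup_n\Delta(x_n,y_n)\le\Delta(x,y)+4R^2r+\ell\,\mu_{T-\ell}(D)+A(R)+B(\eps).
$$
Let $r\to0$ and $T\to\infty$, and afterwards $R\to\infty$ and $\eps\to0$. Both $A(R)$ and $B(\eps)$ tend to $0$ by dominated convergence, and \eqref{usc} follows.

\medskip
\textbf{Step 4: optimality.} For the scalar pairs $(x,y)=(1,0)$ and $(0,1)$, the ratio $\Delta(x,y)/\|x-y\|_2^2$ equals $\alpha$ and $\beta$ respectively. For the projections of Remark \ref{example} it equals $(1-\cos\theta)/(2\sin^2\theta)$, which tends to $\frac14$ as $\theta\to0$.
\end{proof}

\subsection{Equality on a set of indices}

No compactness is assumed in this subsection or the next.

\begin{teo}\label{local}
Let $a,b\in\At$, and let $e\in\A$ be the largest projection that commutes with $|a|$ and $|b|$ and satisfies $|a|^pe=|b|^qe$. For every Borel set $\Omega\subset(\mu_\infty(D),\infty)$,
$$
\big|\{s>0:\ \mu_s(ab^*)=\mu_s(D)\in\Omega\}\big|\le\tau\big(e\,\chi_\Omega(D)\big).
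$$
In particular, if $e=0$, then $\mu_s(ab^*)<\mu_s(D)$ for almost every $s$ with $\mu_s(D)>\mu_\infty(D)$.
\end{teo}
\begin{proof}
Take $X=m^2$, $Y=D$ and $V=\alpha\beta h^2$. A projection $f$ commutes with $X$ and satisfies $Vf=0$ if and only if it commutes with $m$ and $hf=0$. Since $x=m+\beta h$ and $y=m-\alpha h$, this holds if and only if $f$ commutes with $x,y$ and $xf=yf$. So $e$ is the projection of Proposition \ref{contact}. By Corollary \ref{remainder}, $\mu_s(ab^*)=\mu_s(D)$ implies $\mu_s(X)=\mu_s(Y)$, and that proposition applies.
\end{proof}

The bound is attained when $|a|^p=|b|^q$. Also, exceptional null sets do occur. Let $\A=\LL^\infty(0,1)$, let $C\subset(0,1)$ be a nonempty compact null set, and take $x(s)=2-s$ and $y(s)=2-s+\frac12\operatorname{dist}(s,C)$. Both functions are decreasing, $e=0$, and \eqref{young} is an equality at every $s\in C$.

With the usual trace on $\mathcal B(\mathcal H)$, each singular value $s_k$ occupies an interval of length one. Taking $\Omega=\{\lambda\}$ gives the following sharpening of the main theorem of \cite{larc}.

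\begin{coro}
Let $a,b$ be compact operators on a Hilbert space and let $\lambda>0$. The number of indices $k$ with $s_k(ab^*)=s_k(D)=\lambda$ is at most
$$
\dim\big(\ker(|a|^p-\lambda)\cap\ker(|b|^q-\lambda)\big).
$$
\end{coro}

\subsection{Arbitrary $\tau$-measurable operators}

The conclusion of Theorem \ref{conj} fails without compactness: take $a=1$ and let $b\ne1$ be a projection of infinite trace. What remains true is that $|a|^p$ and $|b|^q$ agree above the level $\mu_\infty(D)$, and that they have many common approximate eigenvectors at that level.

\begin{teo}\label{general}
Let $a,b\in\At$, and put $\lambda=\mu_\infty(D)$, $E=\chi_{(\lambda,\infty)}(D)$ and
$$
Z=\tfrac1p\big(|a|^{p/2}-\sqrt\lambda\big)^2+\tfrac1q\big(|b|^{q/2}-\sqrt\lambda\big)^2 .
$$
Then $\mu_s(ab^*)=\mu_s(D)$ for all $s>0$ if and only if both of the following hold:
\begin{enumerate}
\item $|a|^pE=|b|^qE$;
\item either $\lambda=0$, or $\tau(\chi_{[0,\eps]}(Z))=\infty$ for every $\eps>0$.
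\end{enumerate}
\end{teo}
\begin{proof}
Assume $a,b\ge0$, and suppose that equality holds for all $s$. For $\Omega=(\lambda',\infty)$ with $\lambda'>\lambda$, Theorem \ref{local} and \eqref{dist} give $\tau(\chi_\Omega(D))\le\tau(e\chi_\Omega(D))<\infty$. Thus $\chi_\Omega(D)\le e$. Letting $\lambda'\downarrow\lambda$ we get $E\le e$, which proves the first condition.

For the second, let $0<\eps<\lambda$, and take $X=m^2$, $Y=D$ and $I=(\lambda-\eps,\lambda+\eps]$. We have $\mu_s(X)=\mu_s(D)\ge\lambda$ for all $s$, so $d_X(\lambda-\eps)=\infty$, while $d_Y(\lambda+\eps)<\infty$. By Lemma \ref{window}, $\tau(P_I)=\infty$. Moreover,
$$
Z=(m-\sqrt\lambda)^2+V\le|X-\lambda|+V\le|X-(\lambda-\eps)|+V+\eps ,
$$
so the same lemma gives $P_IZP_I\le3\eps P_I$. Hence $P_I\wedge\chi_{(3\eps,\infty)}(Z)=0$, and $\tau(\chi_{[0,3\eps]}(Z))=\infty$ by \eqref{kap}.

Conversely, assume both conditions. The first gives $a^pE=b^qE=DE$. This operator is self-adjoint, so $E$ commutes with $a$ and $b$, and $abE=DE$. Therefore $\mu_s(ab)\ge\mu_s(DE)$, and the latter equals $\mu_s(D)$ whenever $\mu_s(D)>\lambda$.

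It remains to show that $\mu_s(ab)\ge\lambda$ for all $s$, and we may assume $\lambda>0$. Let $f=\chi_{[0,\eps]}(Z)$, so that
$$
\|(x-\sqrt\lambda)f\|^2\le p\eps,\qquad\|(y-\sqrt\lambda)f\|^2\le q\eps .
$$
Put $a_0=\min\{a,\lambda^\alpha\}$ and $b_0=\min\{b,\lambda^\beta\}$. For $\gamma\in\{\alpha,\beta\}$, the function $|\min\{\xi^2,\lambda\}^\gamma-\lambda^\gamma|$ is bounded on $[0,\infty)$ by a constant multiple of $|\xi-\sqrt\lambda|$. From
$$
a_0b_0-\lambda=a_0(b_0-\lambda^\beta)+\lambda^\beta(a_0-\lambda^\alpha)
$$
we obtain $\|(a_0b_0-\lambda)f\|\le C\sqrt\eps$, with $C$ depending only on $\lambda$ and $p$. Since $\tau(f)=\infty$, \eqref{mono} gives
$$
\mu_s(ab)\ge\mu_s(a_0b_0f)\ge\mu_s(\lambda f)-C\sqrt\eps=\lambda-C\sqrt\eps .
$$
Let $\eps\to0$.
\end{proof}

\subsection{Symmetric norms}

Following \cite{lar}, call the norm of a symmetric space $\mathcal E\subset\At$ \emph{strictly increasing} if $\mu(z)\le\mu(w)$ and $\|z\|_{\mathcal E}=\|w\|_{\mathcal E}$ together force $\mu(z)=\mu(w)$, for $z,w\in\mathcal E$. The list of equivalences that concludes \cite{lar} now holds without local integrability assumptions.

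\begin{coro}
For $\tau$-compact $a,b\in\At$, the following are equivalent:
\begin{enumerate}
\item $|a|^p=|b|^q$;
\item $z|ab^*|z^*=D$ for some contraction $z\in\A$;
\item $\mu_s(ab^*)=\mu_s(D)$ for all $s>0$.
\end{enumerate}
If $D$ belongs to a symmetric space $\mathcal E$ with strictly increasing norm, they are also equivalent to
\begin{enumerate}
\item[4.] $\big\|z|ab^*|w\big\|_{\mathcal E}=\|D\|_{\mathcal E}$ for some contractions $z,w\in\A$.
\end{enumerate}
\end{coro}
\begin{proof}
Assume 1, and let $b=w'|b|$ be the polar decomposition. Then $|a||b|=D$ and $w'^*w'=\supp D$, so $|ab^*|=w'Dw'^*$, and 2 holds with $z=w'^*$. Clearly 2 implies 4 when $D\in\mathcal E$. For any contractions $z,w$ we have
$$
\mu_s(z|ab^*|w)\le\mu_s(ab^*)\le\mu_s(D),
$$
so each of 2 and 4 implies 3. Finally, 3 implies 1 by Theorem \ref{conj}.
\end{proof}

\end{document}
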